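# Isoperimetric rigidity in CD(0,N) spaces: a short proof without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalletti and Manini proved that, in an essentially non-branching CD(0,N) space with Euclidean volume growth, a bounded set attaining equality in the sharp isoperimetric inequality is a ball, and the measure is conical about its centre. We give a short proof that uses no needle decomposition. We transport the set to infinity with quadratic cost and compare two inequalities for the level sets of the Kantorovich potential. The proof also shows that optimal sets are balls without the non-branching and boundedness assumptions.

## 1. Introduction

Throughout, $(X,d,m)$ is a complete separable metric measure space with $\operatorname{supp}m=X$. It satisfies the condition $\mathsf{CD}(0,N)$ of Lott–Villani and Sturm [LV, St] for some $1<N<\infty$, and it has Euclidean volume growth:
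$$\theta:=\omega_N\mathsf{AVR}_X=\lim_{R\to\infty}\frac{m(B_R(x))}{R^N}>0 .$$
The perimeter $P(E)$ is the infimum of $\liminf_n\int|\nabla f_n|\,dm$ over locally Lipschitz $f_n\to 1_E$ in $L^1(m)$, where $|\nabla f|$ is the slope. The sharp isoperimetric inequality of Balogh and Kristály [BK] reads
$$P(E)\ge N\theta^{1/N}m(E)^{1-1/N}.\tag{1}$$
It is also stated with the outer Minkowski content $m^+$ in place of $P$. Since $P\le m^+$ [ADG], equality in that version implies equality in (1).

A *ray from $o$* is an isometric embedding $\gamma:[0,\infty)\to X$ with $\gamma_0=o$.

**Theorem.** *Let $E$ be a Borel set with $0<m(E)<\infty$ that attains equality in (1), and let $\rho=(m(E)/\theta)^{1/N}$.*

**(a)** *There is $o\in X$ such that $E=B_\rho(o)$ up to a null set, and $m(B_t(o))=\theta t^N$ for all $t>0$.*

**(b)** *No other point $o'$ satisfies $E=B_\rho(o')$ up to a null set. There is a probability measure $\eta$ on the rays from $o$ such that*
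$$m=\int\gamma_\#\big(N\theta\,t^{N-1}dt\big)\,d\eta(\gamma).$$

**(c)** *If $X$ is essentially non-branching, there is a probability measure $q$ on $\partial B_\rho(o)$ such that $q$-almost every $\alpha$ lies on exactly one ray $\gamma^\alpha$ from $o$. These rays meet only at $o$, and the disintegration of $m$ with respect to $d(o,\cdot)$ is*
$$m=\int_{\partial B_\rho(o)}m_\alpha\,dq(\alpha),\qquad m_\alpha=(\gamma^\alpha)_\#\big(N\theta\,t^{N-1}dt\big).$$

### Previous results

Brendle [Br] characterized equality for regular domains in Riemannian manifolds. Antonelli, Pasqualetto, Pozzetta and Semola [APPS] treated $\mathsf{RCD}(0,N)$ spaces with $m=\mathcal H^N$, using Laplacian comparison for the distance from an isoperimetric boundary.

For essentially non-branching $X$ and bounded $E$, the Theorem is the main result of Cavalletti and Manini [CM]. Manini [Ma] adapted their method to irreversible Finsler manifolds. Separate regularity theorems later showed that isoperimetric sets are bounded, in the $\mathsf{RCD}$ case [APPV] and in the essentially non-branching case [PR].

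The proof in [CM] is the only one I know in that generality. It applies the $L^1$ localization theorem in a ball $B_R$ and develops a stability theory for almost optimal one-dimensional needles. It then passes to the limit in the disintegrations as $R\to\infty$ and identifies the limit with a new localization.

### What is new

The proof below uses none of these steps, and no regularity theory for isoperimetric sets. Its core is a pair of one-variable inequalities, (5) and (6), which combine into a square in (7). Non-branching is needed only in (c), to label the rays by points of the sphere. To my knowledge, (a) and (b) are new for branching spaces.

Several ingredients have precedents. Comparing $E$ with a very large ball is the idea of [BK], and it is related to the transport proofs of Sobolev inequalities in [CNV, Kr]. Playing the flux through a level set against the isoperimetric inequality goes back to Talenti [Ta], and was used to prove symmetry by Lions [Li] and Kesavan–Pacella [KP]. Lemma 1 is the elementary half of the test-plan description of BV functions [AD]. As in [CM], the ball is found by showing that $E$ has no perimeter near an extremum of a potential.

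## 2. Preliminaries

Write $e_t(\gamma)=\gamma_t$. An *optimal plan* is a probability measure on constant-speed geodesics $[0,1]\to X$ whose endpoints form an optimal coupling for the cost $d^2$. Besides general measure theory, we use four standard facts.

**(F1) Bishop–Gromov** [St]. The space $X$ is proper and geodesic, and $m(B_t(x))/t^N$ is nonincreasing in $t$. In particular $m(B_t(x))\ge\theta t^N$.

**(F2) Density bound.** If $F_0,F_1$ are bounded Borel sets of positive measure, there is an optimal plan $\nu$ from $m|_{F_0}/m(F_0)$ to $m|_{F_1}/m(F_1)$ with
$$(e_t)_\#\nu\le\big((1-t)\,m(F_0)^{1/N}+t\,m(F_1)^{1/N}\big)^{-N}m\qquad(0\le t\le1).$$
In essentially non-branching spaces this is immediate from the pointwise form of $\mathsf{CD}(0,N)$, which is the definition used in [CM]. For branching spaces it follows from an argument of Rajala [Ra], given in the Appendix.

**(F3) Kantorovich duality** [Vi, Theorem 5.10]. Consider an optimal coupling for a continuous cost $c$ on a compact metric space. There is a continuous $\phi$ such that, for every $(x,y)$ in the support of the coupling, $y$ maximizes $\phi(\cdot)-c(x,\cdot)$.

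**(F4) Optimal maps** [CMo, Theorem 1.1], used only for (c). If $X$ is essentially non-branching, every $d^2$-optimal coupling of compactly supported probability measures $\mu_0\ll m$ and $\mu_1$ is induced by a map.

We also use the ascending slope
$$|\nabla^+g|(x)=\limsup_{y\to x}\frac{(g(y)-g(x))_+}{d(x,y)}\le|\nabla g|(x).$$

**Lemma 1.** *Let $g_n$ be locally Lipschitz, with $g_n\to1_F$ in $L^1(m)$. Let $\pi$ be a finite measure on $1$-Lipschitz curves that stay in a Borel set $W$ during $[0,t]$. Suppose $(e_\tau)_\#\pi\le Cm$ for $0\le\tau\le t$. Then*
$$\pi(\gamma_0\in F,\ \gamma_t\notin F)\le Ct\,\liminf_n\int_W|\nabla^+g_n|\,dm .$$

*Proof.* Wherever $g_n\circ\gamma$ is differentiable, $|(g_n\circ\gamma)'|\le|\nabla^+g_n|\circ\gamma$. To see this, move forwards or backwards along $\gamma$, whichever increases $g_n$. Hence
$$\int|g_n(\gamma_t)-g_n(\gamma_0)|\,d\pi\le Ct\int_W|\nabla^+g_n|\,dm .$$
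By the density bound, the left side tends to $\int|1_F(\gamma_t)-1_F(\gamma_0)|\,d\pi$. ∎

## 3. Transport to infinity

From now on we multiply $m$ by a constant so that $\theta=1$. Let $\mathcal R$ be the space of geodesics $\gamma:[0,\infty)\to X$ of constant speed $s=s(\gamma)\in[0,1]$, with locally uniform convergence.

**Lemma 2.** *Let $F$ be a Borel set with $m(F)=r^N\in(0,\infty)$. There are a probability measure $\pi$ on $\mathcal R$ and a $1$-Lipschitz function $u:X\to\mathbb R$ such that $s^N$ is uniformly distributed on $[0,1]$ under $\pi$,*
$$(e_0)_\#\pi=r^{-N}m|_F,\qquad (e_t)_\#\pi\le(r+t)^{-N}m\quad(t\ge0),\tag{2}$$
*and, for all $\gamma\in\operatorname{supp}\pi$, $t\ge0$ and $z\in X$,*
$$u(\gamma_t)\ge u(\gamma_0)+ts^2,\qquad u(z)\ge u(\gamma_0)-s\,d(\gamma_0,z).\tag{3}$$

The model is the Euclidean unit ball, with $\gamma_t=(1+t)x$, $s=|x|$ and $u=|x|^2/2$.

*Proof.* Fix $x_0\in X$ and write $B_R=B_R(x_0)$. For large $R$, apply (F2) to $F\cap B_{\sqrt R}$ and $B_R$. Reparametrize the geodesics on $[0,R]$ and keep them constant afterwards. This gives a probability measure $\pi_R$ on $C([0,\infty),X)$ with
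$$(e_t)_\#\pi_R\le\Big(\big(1-\tfrac tR\big)\,m(F\cap B_{\sqrt R})^{1/N}+\tfrac tR\,m(B_R)^{1/N}\Big)^{-N}m\qquad(0\le t\le R).$$
The speed $s=d(\gamma_0,\gamma_1)=d(\gamma_0,\gamma_R)/R$ differs from $d(x_0,\gamma_R)/R$ by at most $R^{-1/2}$. Moreover, for $0<\lambda\le1$,
$$\pi_R\big(d(x_0,\gamma_R)<\lambda R\big)=m(B_{\lambda R})/m(B_R)\to\lambda^N .$$
The curves are $2$-Lipschitz, $X$ is proper, and $(e_0)_\#\pi_R\to r^{-N}m|_F$ in total variation. So $\pi_R$ converges weakly along a sequence $R\to\infty$. The limit $\pi$ is supported in $\mathcal R$, satisfies (2), and gives $s$ the required law.

Apply (F3) on $\overline{B_R}$ with the cost $d^2/2R$, obtaining $\phi_R$, and set
$$u_R(z)=\max_{y\in\overline{B_R}}\Big(\phi_R(y)-\frac{d(z,y)^2}{2R}\Big)\qquad(z\in X).$$
Add a constant so that $u_R(x_0)=0$. The function $u_R$ is $(1+k/R)$-Lipschitz on $B_k$ for each $k$. Along a further subsequence it therefore converges locally uniformly to a $1$-Lipschitz function $u$.

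For $\gamma\in\operatorname{supp}\pi_R$, the maximum defining $u_R(\gamma_0)$ is attained at $\gamma_R$. Thus
$$u_R(z)-u_R(\gamma_0)\ge\frac{(sR)^2-d(z,\gamma_R)^2}{2R}.$$
For $z=\gamma_t$ with $t\le R$, the right side equals $ts^2-t^2s^2/2R$. For general $z$, the triangle inequality shows that it is at least $-s\,d(\gamma_0,z)-d(\gamma_0,z)^2/2R$. Every curve in $\operatorname{supp}\pi$ is a limit of curves in $\operatorname{supp}\pi_R$, so (3) follows. ∎

The two lemmas already give the isoperimetric inequality, in the form we need. By (2), $\pi(\gamma_t\notin F)\ge1-r^N(r+t)^{-N}$. Apply Lemma 1 with $C=r^{-N}$, divide by $t$, and let $t\to0$. For all locally Lipschitz $g_n\to1_F$ in $L^1(m)$, we get
$$N\,m(F)^{1-1/N}\le\liminf_n\int|\nabla^+g_n|\,dm.\tag{4}$$

## 4. Proof of (a)

Replace $d$ by $d/\rho$ and $m$ by $m/m(E)$. Then $\theta=\rho=m(E)=1$ and $P(E)=N$.

Take $\pi$ and $u$ from Lemma 2 with $F=E$, and put $U(\gamma)=u(\gamma_0)$. Choose locally Lipschitz $f_n:X\to[0,1]$ with $f_n\to1_E$ in $L^1(m)$ and $\int|\nabla f_n|\,dm\to N$. For $c\in\mathbb R$ define the nondecreasing functions
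$$V(c)=m(E\cap\{u\le c\})=\pi(U\le c),\qquad r(c)=V(c)^{1/N},\qquad A(c)=\lim_n\int_{\{u\le c\}}|\nabla f_n|\,dm .$$
By Helly's selection theorem, we may assume that the limit exists for every $c$. One should think of $A(c)$ as the perimeter of $E$ inside $\{u\le c\}$.

### Step 1. The flux through a level set

Fix $c\in\mathbb R$ and $t>0$. By the first inequality in (3),
$$\pi\big(u(\gamma_t)>c\big)\ge1-V(c)+\pi(U\le c<U+ts^2).$$
For an upper bound, split the curves with $u(\gamma_t)>c$ into two classes.

- Those with $\gamma_t\in E$ have mass at most $(1+t)^{-N}(1-V(c))$, by (2).
- Those with $\gamma_t\notin E$ start in $E$ and stay in $\{u>c-t\}$ during $[0,t]$. They have mass at most $t\,(N-A(c-t))$, by Lemma 1.

Therefore
$$\frac1t\,\pi(U\le c<U+ts^2)\le N-A(c-t)-\frac{1-(1+t)^{-N}}{t}\,(1-V(c)).$$
Integrate in $c$ against a function $0\le\zeta\in C_c(\mathbb R)$. The left side becomes $\int\frac1t\int_U^{U+ts^2}\zeta(c)\,dc\,d\pi$. As $t\to0$, dominated convergence gives
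$$\int\zeta(U)\,s^2\,d\pi\le\int\zeta\,(NV-A)\,dc .$$

Since $s>0$ almost surely, it follows that the law of $U$ is absolutely continuous. So $V$ is absolutely continuous, and the measures $U_\#(s\,\pi)$ and $U_\#(s^2\pi)$ have densities $a_1$ and $a_2$. We have proved
$$a_2+A\le Nr^N\quad\text{a.e. on }\mathbb R.\tag{5}$$

### Step 2. The isoperimetric inequality for a sublevel set

We claim that
$$a_1+A\ge Nr^{N-1}\quad\text{a.e. on }\mathbb R.\tag{6}$$
Let $c$ be a Lebesgue point of $a_1$ and a continuity point of $A$. We may assume $V(c)>0$. For $h>0$ set
$$\psi_h=\min\{1,\ (c+h-u)_+/h\}.$$
This function is Lipschitz, and it is locally constant outside $\{c\le u\le c+h\}$. By the second inequality in (3), $|\nabla^+\psi_h|(\gamma_0)\le s/h$ for $\pi$-a.e. $\gamma$. Since $|\nabla^+(f_n\psi_h)|\le\psi_h|\nabla f_n|+f_n|\nabla^+\psi_h|$, we obtain
$$\limsup_n\int|\nabla^+(f_n\psi_h)|\,dm\le A(c+h)+\int_E|\nabla^+\psi_h|\,dm\le A(c+h)+\frac1h\int_c^{c+h}a_1 .$$
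As $n\to\infty$ and then $h\to0$, the functions $f_n\psi_h$ converge in $L^1(m)$ to the indicator of $E\cap\{u\le c\}$. Applying (4) to a diagonal sequence gives (6).

### Step 3. Completing the square

By (5) and (6), $a_2+A\le r\,(a_1+A)$, that is, $(1-r)A\le ra_1-a_2$.

The distribution function $V$ of $U$ is continuous, so $r(U)^N=V(U)$ is uniformly distributed on $[0,1]$. Hence **$r(U)$ and $s$ have the same law**, and in particular the same second moment. Integrating in $c$, we find
$$0\le\int_{\mathbb R}(1-r)A\,dc\le\int\big(r(U)\,s-s^2\big)\,d\pi=-\frac12\int\big(r(U)-s\big)^2\,d\pi .\tag{7}$$
Thus $s=r(U)$ almost surely. Also $A=0$ a.e. on the open set $\{r<1\}$, and so everywhere on it, by monotonicity.

It follows that $a_1=rV'$ and $a_2=r^2V'$. On the open interval $J=\{0<r<1\}$, inequalities (5) and (6) now give $V'=Nr^{N-2}$, that is, $(r^2)'=2$ a.e. The function $r^2=V^{2/N}$ is locally absolutely continuous on $J$ and maps $J$ onto $(0,1)$. After adding a constant to $u$, we therefore have $J=(0,\frac12)$ and
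$$r(c)=\sqrt{2c}\ \ \text{ for }0\le c\le\tfrac12,\qquad A(c)=0\ \ \text{ for }c<\tfrac12.\tag{8}$$

Let $K=\operatorname{supp}(m|_E)$. Since $s=\sqrt{2U}$ almost surely, (3) gives
$$0\le u(x)\le\tfrac12,\qquad u(z)\ge u(x)-\sqrt{2u(x)}\;d(x,z)\quad\text{for all }z\in X.\tag{9}$$
This holds for $m$-a.e. $x\in E$, and so for every $x\in K$ by continuity.

### Step 4. The ball

Put $w=\sqrt{2u}$ on $K$, and let $\Omega=\{x\in K:w(x)<1\}$. By (8), $m(E\setminus\Omega)=0$.

*The set $\Omega$ is open and equals $E$ up to a null set.* Let $x\in\Omega$, and choose $\varepsilon>0$ with $c:=u(x)+2\varepsilon<\frac12$. The set $B_\varepsilon(x)\cap E$ has positive measure because $x\in K$. Suppose that $B_\varepsilon(x)\setminus E$ also has positive measure, and join the two sets by (F2). The geodesics are $1$-Lipschitz and stay in $B_{2\varepsilon}(x)\subset\{u\le c\}$. Lemma 1 then gives $1\le C\,A(c)=0$, which is absurd. So $m(B_\varepsilon(x)\setminus E)=0$. As $m$ has full support, $B_\varepsilon(x)\subset K$, and hence $B_\varepsilon(x)\subset\Omega$. Countably many such balls cover $\Omega$, which proves the assertion.

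Now let $\sigma$ be a unit-speed geodesic starting at $x\in\Omega$. As long as $\sigma$ stays in $K$, inequality (9) applied to backward difference quotients gives $(u\circ\sigma)'\le\sqrt{2u\circ\sigma}$ a.e. Differentiating $\sqrt{2u\circ\sigma+\delta}$ and letting $\delta\to0$, we get $w(\sigma_\tau)\le w(x)+\tau$. At a first exit from $\Omega$ we would have $\sigma_\tau\in K$ and $w(\sigma_\tau)=1$. So there is no exit before time $1-w(x)$, and
$$B_t(x)\subset\{z\in\Omega:\ w(z)<w(x)+t\}\qquad\text{for }x\in\Omega,\ \ 0<t\le1-w(x).\tag{10}$$

By (10) and (F1), each point of the closed set $\{x\in K:w(x)\le\frac12\}$ is the centre of a ball of radius $\frac12$ that lies in $\Omega$ and has measure at least $2^{-N}$. Since $m(\Omega)=1$, this closed set is bounded, hence compact. By (8), $\inf_K w=0$. So $w(o)=0$ for some $o\in\Omega$.

For $0<t\le1$, (F1), (10) and (8) give
$$t^N\le m(B_t(o))\le V(t^2/2)=t^N .$$
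In particular $B_1(o)\subset\Omega$ has measure $1$, so $E=B_1(o)$ up to a null set. For $t\ge1$, (F1) gives $1\le m(B_t(o))/t^N\le m(B_1(o))=1$. This proves (a). ∎

## 5. Proof of (b) and (c)

We keep the normalization $\theta=\rho=1$ and write $|x|=d(o,x)$.

### Polar coordinates

Apply Lemma 2 to $F=B_r(o)$ and let $r\to0$. By compactness, a subsequence of the measures converges to a probability measure $\pi$ on $\mathcal R$ with $\gamma_0=o$ almost surely and $(e_t)_\#\pi\le t^{-N}m$ for all $t>0$.

The probability measure $(e_t)_\#\pi$ is carried by $\{|x|\le t\}$, which has measure $t^N$ by (a). Hence
$$(e_t)_\#\pi=t^{-N}m|_{B_t(o)} .$$
In particular $s>0$ almost surely. Let $\eta$ be the law of the unit-speed reparametrization of $\gamma$. The measure $dt/t$ is invariant under scaling, so for Borel $h\ge0$,
$$\iint_0^\infty h(\gamma_t)\frac{dt}t\,d\eta=\iint_0^\infty h(\gamma_t)\frac{dt}t\,d\pi=\int h(x)\int_{|x|}^\infty\frac{dt}{t^{N+1}}\,dm(x)=\int\frac{h(x)}{N|x|^N}\,dm(x).$$
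Taking $h(x)=N|x|^Ng(x)$ gives the formula in (b):
$$\int g\,dm=\iint_0^\infty g(\gamma_t)\,Nt^{N-1}dt\,d\eta(\gamma)\qquad\text{for Borel }g\ge0.\tag{11}$$

### Uniqueness of the centre

The set of rays from $o$ is compact, so their union is closed. By (11) the union has full measure. Hence every point of $X$ lies on a ray from $o$.

Suppose $E=B_1(o')$ up to a null set. Then the closed unit balls about $o$ and $o'$ both equal $K$. Write $o'=\gamma_\delta$ for a ray $\gamma$ from $o$. The point $\gamma_{1+\delta}$ is at distance $1$ from $o'$ and $1+\delta$ from $o$. So $\delta=0$, which proves (b). ∎

### Labelling the rays

Assume that $X$ is essentially non-branching. We first recall why almost every point lies on only one ray from $o$.

The set of rays from $o$ through $x$ is nonempty and compact, and it has closed graph as a function of $x$. By measurable selection, there are Borel maps $x\mapsto\gamma^{x,j}$, $j\in\mathbb N$, whose values are dense in this set. Fix $\lambda>0$ and put $T_j(x)=\gamma^{x,j}_{\lambda|x|}$. Let $\mu_0$ be the normalized restriction of $m$ to a ball. Consider the coupling
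$$\tfrac12\big((\mathrm{id},T_i)_\#\mu_0+(\mathrm{id},T_j)_\#\mu_0\big),$$
and call its second marginal $\mu_1$. Under this coupling, $|y|=\lambda|x|$ and $d(x,y)=|1-\lambda|\,|x|$. Its cost is therefore
$$\big(W_2(\delta_o,\mu_0)-W_2(\delta_o,\mu_1)\big)^2\le W_2(\mu_0,\mu_1)^2,$$
where $W_2$ is the quadratic Wasserstein distance. So the coupling is optimal, and (F4) gives $T_i=T_j$ $\mu_0$-a.e. Taking all $i,j$, all rational $\lambda>0$ and an exhausting sequence of balls, we find a Borel null set $Z$ outside which each point lies on exactly one ray from $o$.

By (11), the Borel set $G$ of rays with $\gamma_t\notin Z$ for a.e. $t$ has full $\eta$-measure. Suppose that $\gamma\in G$ meets a ray $\gamma'$ from $o$ at a point other than $o$. Switching from one ray to the other at that point produces two rays from $o$. Each shares a segment with $\gamma$, and hence a point outside $Z$. So both equal $\gamma$, and $\gamma'=\gamma$.

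Thus $e_1:G\to\partial B_1(o)$ is injective. By the Lusin–Souslin theorem, it has Borel image and a Borel inverse $\alpha\mapsto\gamma^\alpha$. With $q=(e_1)_\#\eta$, formula (11) becomes the formula in (c). The rays $\gamma^\alpha$ are maximal transport rays of $d(o,\cdot)$ and are disjoint away from $o$, so this formula is the disintegration of $m$ with respect to $d(o,\cdot)$. Undoing the normalization completes the proof of the Theorem. ∎

## Appendix. The bound (F2) in branching spaces

This appendix is not needed under the hypotheses of [CM]. It is Rajala's excess-mass argument [Ra], with the constant we use.

Let $\mu_i\le b_i^{-N}m$, $i=0,1$, be compactly supported probability measures. Put $b=(b_0+b_1)/2$ and $C=b^{-N}$. It suffices to find a $W_2$-midpoint $\mu\le Cm$. Indeed, iteration then gives the bound at dyadic times, weak continuity gives it at all times, and the resulting geodesic lifts to an optimal plan [Vi, Corollary 7.22].

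Write $\mu=fm+\mu^\perp$ with $\mu^\perp$ singular. The excess
$$\mathcal E(\mu)=\int(f-C)_+\,dm+\mu^\perp(X)=\sup_{g\in C_c(X),\ 0\le g\le1}\Big(\int g\,d\mu-C\int g\,dm\Big)$$
is weakly lower semicontinuous. So it attains its minimum $e$ on the compact set of midpoints. Suppose $e>0$, and let $\beta\le1/C$ be the supremum of $m(f>C)$ over all minimizers.

Set $f=\infty$ on a null set carrying $\mu^\perp$. Every minimizer then satisfies $\mu(f>C)=C\,m(f>C)+e$. Hence we can choose a minimizer $\mu$ and $\delta>0$ such that $H=\{f>C+\delta\}$ has $p:=\mu(H)>C\beta$.

Take an optimal plan from $\mu_0$ to $\mu_1$ with midpoint $\mu$, restrict it to $\{\gamma_{1/2}\in H\}$, and normalize. Its endpoint densities are at most $b_i^{-N}/p$. The condition $\mathsf{CD}(0,N)$ provides a midpoint $\mu'$ of these two endpoint measures whose density $f'$ satisfies $\int (f')^{1-1/N}dm\ge p^{1/N}b$. By Hölder's inequality, $m(f'>0)\ge p/C>\beta$.

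Choose $\varepsilon>0$ with $(1-\varepsilon)(C+\delta)\ge C$. Replacing a fraction $\varepsilon$ of the restricted plan by an optimal plan through $\mu'$ shows that
$$\tilde\mu=\mu-\varepsilon\,\mu|_H+\varepsilon p\,\mu'$$
is a midpoint of $\mu_0$ and $\mu_1$. The subtraction lowers the excess by exactly $\varepsilon p$, and the addition raises it by at most $\varepsilon p$. By minimality, $\tilde\mu$ is a minimizer and all the added mass is excess. So the density of $\tilde\mu$ exceeds $C$ a.e. on $\{f'>0\}$, a set of measure greater than $\beta$. This contradicts the definition of $\beta$. Hence $e=0$. ∎
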